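\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\def\AdS{\mathrm{AdS}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cQ{\mathcal{Q}}
\def\R{\mathbb{R}}
\def\ve{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Existence and Uniqueness of Holographic Line Defects\\[4pt]
in $D=4$, $N=2$ Gauged Supergravity with Hypermultiplets}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which half-BPS monodromy line defects exist in four-dimensional $N=2$ gauged supergravity with charged hyperscalars. For any prepotential obeying a convexity condition, and any number of hyperscalars valued in complex hyperbolic spaces, we give a necessary and sufficient condition for a smooth solution and prove that the solution is unique. This establishes, for all allowed monodromies, the defects of mass-deformed ABJM theory that were known only numerically. It also yields new defects: a family with a vortex at the core, and baryonic defects for $Q^{1,1,1}$ and $M^{1,1,1}$. Without scalar sources, the expectation value of the stress tensor vanishes only in the vacuum.
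\end{abstract}

\section{Introduction}

Monodromy defects are among the simplest extended operators of a conformal field theory, since they are specified by the holonomy of a global symmetry. In three dimensions they are lines, and their holographic duals are warped products of $\AdS_2$ with a plane. Chen, Gutperle and Vicino \cite{CGV} obtained half-BPS solutions of this type in $N=2$ gauged supergravity with vector multiplets, by continuing the black holes of \cite{Sabra}. They solved the regularity conditions for two quadratic prepotentials. For the STU model they conjectured that the stress tensor coefficient $h$ vanishes only for $\AdS_4$.

Many truncations of M-theory also contain charged hypermultiplets, and then the BPS equations have no known general solution. The closest earlier work is by Arav, Gauntlett, Jiao, Roberts and Rosen \cite{AGJRR}, who treated ABJM theory and its mass-deformed fixed point, mABJM. They expressed $h$, the currents and the free energy through the monodromies, and determined the signs of $h$ and of the defect free energy. Their solutions with a charged scalar are numerical, as is their evidence that a line of position-dependent mass deformations joins the ABJM and mABJM defects. The defect entanglement entropy was studied in \cite{CLRR}, and localization gives the on-shell action for a general prepotential \cite{loc}.\footnote{See \cite{LS,Roberts} for the analogous defects in four-dimensional field theories.} Such formulas presuppose that a solution exists. For spindles, which obey the same local equations \cite{Suh,HS}, the algebraic conditions are known to be insufficient, and existence has been decided numerically \cite{AGPRR}.

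In this paper, we solve the existence problem for line defects. We allow any number of vector multiplets and charged hyperscalars, under the assumptions of section \ref{sec:sugra}. The main result is that a smooth solution exists if and only if an explicit region contains a non-decreasing path, and that the solution is then unique. We verify the criterion for every allowed monodromy in the mABJM, $Q^{1,1,1}$ and $M^{1,1,1}$ truncations, and we prove that the line of mass deformations ends on the mABJM defect. We also prove the conjecture of \cite{CGV} for the whole class of models.

The key observation is that the BPS equations form a Hamiltonian system with a convex--concave Hamiltonian. The use of convexity is in the spirit of Taubes' theorem on vortices \cite{Taubes}, and the monotonicity arguments adapt standard tools of convex analysis \cite{Rock,Brezis}.

Section \ref{sec:sugra} defines the models, and section \ref{sec:defect} reduces the defect solution to a flow. Section \ref{sec:holo} computes observables. Section \ref{sec:reg} states the existence theorem and works out its consequences, and section \ref{sec:disc} lists open questions. The longer proofs are in the appendices.

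\section{$D=4$, $N=2$ Gauged Supergravity with Hypermultiplets}
\label{sec:sugra}

We consider abelian electric gaugings with $n$ vector multiplets \cite{LVP}, and set $8\pi G_N=1$. As in \cite{CGV}, the vector multiplet scalars are taken to be real. The prepotential is $\mathcal F=-iF$, where $F(X)$ is positive and homogeneous of degree two on a real cone $\cC^*\subset\R^{n+1}$. It is convenient to use its Legendre transform $G$, defined on a cone $\cC$ by
\begin{equation}
Y_I=\frac{\partial F}{\partial X^I},\qquad G(Y)=F(X),\qquad X^I=\frac{\partial G}{\partial Y_I},\qquad X\cdot Y=2G .
\end{equation}
Upper indices on $G$ and on functions of $G$ denote $Y$-derivatives. We write
\begin{equation}
s=\sqrt G,\qquad x=X/s,\qquad y=Y/s .
\end{equation}
The real scalars $\phi^i$ are coordinates on the surface $G(y)=1$. The gauge kinetic matrix is $\mathcal N_{IJ}=-iM_{IJ}$. The inverse of $M_{IJ}$ and the scalar metric are
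\begin{equation}
M^{IJ}=-G\,(\log G)^{IJ}=\frac{X^IX^J}{G}-G^{IJ},\qquad g_{ij}=\tfrac12M^{IJ}\partial_iy_I\,\partial_jy_J .
\end{equation}
In particular $M^{IJ}Y_J=X^I$ and $M^{IJ}\partial_iy_J=-\partial_ix^I$.

Positive kinetic terms require $M>0$ on $\cC$. Our global assumption is that \emph{$\cC$ is open and convex, and $G$ tends to zero on its boundary.} This holds for all three models of \cite{CGV} and for many others, such as $G=\prod_IY_I^{a_I}$ with $a_I>0$ and $\sum_I a_I=2$.

The function $s$ is concave, and strictly so in non-radial directions, because
\begin{equation}
-2s\,s^{IJ}v_Iv_J=M(v,v)-\frac{M(Y,v)^2}{M(Y,Y)}\geq0 .
\end{equation}
It therefore lies below its tangent planes:
\begin{equation}
X(Y)\cdot\tilde Y\geq2\,s(Y)\,s(\tilde Y),\qquad Y\in\cC,\quad\tilde Y\in\overline{\cC}.
\label{tangent}
\end{equation}
Equality holds only if $\tilde Y$ is a non-negative multiple of $Y$.

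The hyperscalars are truncated to a K\"ahler submanifold of complex dimension $k\geq0$ on which the moment maps point in one $\mathrm{SU}(2)$ direction. We take it to be a product of complex hyperbolic balls and half-planes, with K\"ahler potential $\Phi=\sum_j\Phi_j$:
\begin{equation}
\begin{aligned}
&\text{ball:}&& w_a=e^{u_a+i\chi_a},&&\Phi_j=-\tfrac12\kappa_j\log\Big(1-\sum\nolimits_{a\in j}e^{2u_a}\Big),\\
&\text{half-plane:}&& w_a=u_a+i\chi_a,&&\Phi_j=-\tfrac12\kappa_j\log(-u_a).
\end{aligned}
\label{targets}
\end{equation}
Here $\kappa_j>0$.\footnote{The M-theory examples below have $k=1$ and $\kappa=1$. Our proofs use only \eqref{action} and \eqref{susy}, and do not depend on a quaternionic embedding of \eqref{targets}.} Let $\Omega\subset\R^k$ be the range of $u$. The function $\Phi$ has positive definite Hessian $\Phi^{ab}$, and $p=\nabla\Phi$ maps $\Omega$ diffeomorphically onto the positive orthant. We gauge the shifts of the $\chi_a$ with linearly independent charge vectors $\zeta_a$:
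\begin{equation}
D\chi_a=d\chi_a+\zeta_a\cdot A,\qquad P=\xi+p^a\zeta_a,\qquad W=\tfrac12P\cdot x .
\end{equation}
The $P_I$ are the moment maps, the $\xi_I$ are constants, and $W$ is the superpotential. The gauge coupling is absorbed into $\xi$ and $\zeta_a$. The bosonic Lagrangian is
\begin{align}
e^{-1}\mathcal L&=\tfrac12R-g_{ij}\partial\phi^i\partial\phi^j-\tfrac14M_{IJ}F^I_{\mu\nu}F^{J\mu\nu}-\tfrac12\Phi^{ab}\big(\partial u_a\partial u_b+D\chi_aD\chi_b\big)-V,\nonumber\\
V&=\tfrac12M^{IJ}P_IP_J-(P\cdot x)^2+\tfrac12\Phi^{ab}(\zeta_a\cdot x)(\zeta_b\cdot x).
\label{action}
\end{align}

A supersymmetric $\AdS_4$ vacuum is a critical point of $W$ with $W>0$. We mark its data with a star. It has $P_*\in\cC$ and $y_*\propto P_*$. Its radius $L$ and two further quantities are given by
\begin{equation}
L^{-2}=G(P_*),\qquad\mu_*=L^2X(P_*),\qquad\beta_a=\zeta_a\cdot\mu_*,
\end{equation}
and criticality in the hyperscalars means $\beta_ap_*^a=0$ for each $a$. We call $w_a$ \emph{condensed} if $p^a_*>0$. Otherwise $w_a$ is a ball coordinate that vanishes in the vacuum.

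\section{Line Defect Solution}
\label{sec:defect}

In this section, we write the defect solution in terms of a first-order flow, fix its behavior at infinity, and introduce three classes of examples.

\subsection{General Solution}

Let $Y$ and $u$ depend on a radial coordinate $r$, and let $\theta\sim\theta+2\pi$. For a constant vector $\mu$, consider
\begin{equation}
\begin{aligned}
ds^2&=G\,ds^2_{\AdS_2}+B\,d\theta^2+\frac{dr^2}{B},&\qquad B&=G-\frac{r^2}{G},\\
A^I&=\Big(\mu^I-\frac{rX^I}{G}\Big)d\theta,&\chi_a&=m_a\theta,\quad m_a=-\zeta_a\cdot\mu .
\end{aligned}
\label{solution}
\end{equation}
These fields are locally half-BPS and solve the equations of motion if
\begin{equation}
Y'=P(u),\qquad u_a'=-\frac{z_a}{B},\qquad\text{where } z_a=\zeta_a\cdot X .
\label{flow}
\end{equation}
Both claims are verified in appendices \ref{app:susy} and \ref{app:eom}. A ball coordinate can consistently be set to zero everywhere, in which case we remove it from the list of fields.

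The flow has two convexity properties. For the first, write
\begin{equation}
Y=q+\xi r+\sigma^a\zeta_a,\qquad U(r,\sigma)=-\tfrac12\log\big(G(Y)^2-r^2\big),
\label{defU}
\end{equation}
with constant $q$. Then \eqref{flow} becomes
\begin{equation}
\sigma'=\nabla\Phi(u),\qquad u'=\nabla U(r,\sigma),
\label{ham}
\end{equation}
where $\nabla U$ is the gradient in $\sigma$. These are Hamilton's equations for $\Phi-U$. The domain of $U$ is
\begin{equation}
\cD=\{(r,\sigma):\ Y\in\cC,\ G(Y)>|r|\},
\end{equation}
whose slices at fixed $r$ are convex. We have $U=-\log G-\frac12\log(1-r^2/G^2)$. The first term is strictly convex, and the second is a convex non-decreasing function of the first. Hence
\begin{equation}
\nabla^2U\geq\nabla^2(-\log G)>0 .
\label{hess}
\end{equation}
The difference $(\delta\sigma,\delta u)$ of two distinct solutions with the same $q$ therefore obeys
\begin{equation}
(\delta u\cdot\delta\sigma)'=\delta u\cdot\delta(\nabla\Phi)+\delta\sigma\cdot\delta(\nabla U)>0 .
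\label{mono}
\end{equation}

The second property is that the warp factor is concave in $r$:
\begin{equation}
s'=W,\qquad s''=s^{IJ}P_IP_J-\frac{\Phi^{ab}z_az_b}{2sB}\leq0 .
\label{concave}
\end{equation}
This is the analogue of the holographic $c$-theorem \cite{FGPW}.

\subsection{Boundary Conditions}

Fix a vacuum. Uncondensed fields that are kept will be assumed to have $\beta_a>1/2$. As $r\to\infty$ we require
\begin{equation}
u=\bar u+o(1),\qquad
\bar u_a=\begin{cases}u_{*a}&\text{if $w_a$ is condensed,}\\ \log c_a-\beta_a\log r&\text{otherwise,}\end{cases}
\label{bc}
\end{equation}
with given constants $c_a>0$. Appendix \ref{app:asym} shows that this implies
\begin{equation}
Y=P_*r+O(1),\qquad u_a=u_{*a}+O(1/r)\quad\text{for condensed }w_a .
\label{falloff}
\end{equation}
The conformal boundary is thus $\AdS_2\times S^1$ with equal radii, which is Weyl equivalent to flat space with no conical singularity. The boundary gauge field is $(\mu-\mu_*)d\theta$, and we call $\mu$ the monodromy.

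\subsection{Examples}

\paragraph{Fayet--Iliopoulos models.} For $k=0$ the flow gives $Y=q+\xi r$. This is the solution of \cite{CGV}, whose harmonic functions are $H_I=\sqrt2\,Y_I/r$. The single scalar model has $G=Y_0Y_1$, and the coset model has $G=Y_0^2-\sum_{i\geq1}Y_i^2$. The STU model has
\begin{equation}
F=2\sqrt{X^0X^1X^2X^3},\qquad G=2\sqrt{Y_0Y_1Y_2Y_3},
\label{stu}
\end{equation}
and both of its cones are the positive orthant.

\paragraph{mABJM model.} This truncation on $S^7$ \cite{BMP,AGJRR} has the prepotential \eqref{stu} and a one-dimensional ball with $\kappa=1$. The charges are
\begin{equation}
\xi=g(1,1,1,1),\qquad\zeta=g(-1,1,1,1).
\end{equation}
The scalar $\varphi$ of \cite{AGJRR} is given by $|w|=\tanh\varphi$. The mABJM vacuum has $p_*=\frac12$ and $g\mu_*=(1,\frac13,\frac13,\frac13)$. The ABJM vacuum has $p_*=0$ and $\beta=1$, and there $c$ measures the position-dependent mass.

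\paragraph{$Q^{1,1,1}$ and $M^{1,1,1}$ models.} The $Q^{1,1,1}$ truncation \cite{CKV,HPZ,HS} has the prepotential \eqref{stu} and a half-plane with $\kappa=1$. With Freund--Rubin parameter $e_0=6$ and a suitable normalization of $g$,
\begin{equation}
\xi=g(4,0,0,0),\qquad\zeta=g(-6,2,2,2).
\end{equation}
The vacuum has $p_*=\frac12$ and $g\mu_*=(\frac12,\frac12,\frac12,\frac12)$. Identifying the multiplets $I=2,3$ gives $M^{1,1,1}$.

For these hypermultiplet models, the BPS equations of the general $\AdS_2$ ansatz were derived in \cite{Suh,HS}, together with the first integrals built into \eqref{solution}. Appendix \ref{app:susy} relates those equations to \eqref{flow}.

\section{Holographic Calculations}
\label{sec:holo}

In this section, we set $L=1$ and assume that every hyperscalar that is kept is condensed, so that there are no constants $c_a$. This includes $k=0$. We suppose that the space closes smoothly at a zero $r_+$ of $B$.

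We now have $\mu_*\cdot\zeta_a=0$ and $\mu_*\cdot\xi=2$. By \eqref{falloff}, $s=\frac12\mu_*\cdot Y+O(1/r)$, and the scalars are within $O(1/r)$ of a critical point of $W$. Hence
\begin{equation}
s=r-h+O(1/r),\qquad W=1+O(1/r^2),\qquad h\equiv-\tfrac12\mu_*\cdot q .
\label{defh}
\end{equation}
Define an angle by $\cos\alpha=r/s^2$, so that $\sqrt B=s\sin\alpha$. A surface of constant $r$ has induced metric $\gamma$ with $R[\gamma]=-2/s^2$. Its extrinsic curvatures along $\AdS_2$ and $S^1$ are
\begin{equation}
K_1=W\sin\alpha,\qquad K_2=\frac{W(1+\cos^2\alpha)-s^{-1}\cos\alpha}{\sin\alpha}.
\end{equation}
Since $K_1=1+O(r^{-2})$, the Fefferman--Graham coordinate is $s^{-1}+O(s^{-3})$. As in \cite{CGV,CB}, we add the boundary term $\int\sqrt{-\gamma}\,(K-2W-\frac12R[\gamma])$.

\paragraph{Stress tensor.} The renormalized Brown--York tensor has components
\begin{equation}
\begin{aligned}
\langle T^0{}_0\rangle&=\lim s^3(K_1+K_2-2W)=\lim\,(r^2/s-r)=h,\\
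\langle T^\theta{}_\theta\rangle&=\lim s^3(2K_1-2W+s^{-2})=\lim\,(s-r^2/s)=-2h .
\end{aligned}
\end{equation}
Thus $h$ is the coefficient defined in \cite{CGV}. The weight used in \cite{CLRR} is $h_D=-2\pi h$.

\paragraph{Currents.} Differentiating \eqref{solution} gives
\begin{equation}
GM_{IJ}\,\partial_rA^J_\theta=rP_I-Y_I .
\label{gauss}
\end{equation}
The conserved currents correspond to vectors $v$ with $v\cdot\zeta_a=0$. For these, \eqref{gauss} gives $v^I\langle J_{I\theta}\rangle=v\cdot q$.

\paragraph{On-shell action.} The Einstein equation along $\AdS_2$ gives $\mathcal L=eR^0{}_0$. Per unit volume of $\AdS_2\times S^1$ this is $-1-\frac12(BG')'$. Adding the boundary term,
\begin{equation}
\frac{I_{\rm ren}}{\mathrm{Vol}(\AdS_2)\mathrm{Vol}(S^1)}=\lim\big[r_+-2r+2s^3W(1-\sin\alpha)+s\sin\alpha\big]=r_+ .
\end{equation}
The vacuum has $r_+=1$ and sphere free energy $F_{S^3}=4\pi^2$. With $\mathrm{Vol}(\AdS_2)=-2\pi$, the expectation value $g_D$ of the circular defect is
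\begin{equation}
\log g_D=F_{S^3}(1-r_+).
\label{gD}
\end{equation}

\paragraph{Entanglement entropy.} The minimal surface for a disc centered on the defect is the $(r,\theta)$ plane \cite{CLRR}, with area $2\pi(r-r_+)$. Subtracting the vacuum value at the same Fefferman--Graham cutoff gives
\begin{equation}
\Delta S=F_{S^3}(1-r_++h)=\log g_D-2\pi h_D .
\end{equation}
This relation was obtained for the STU model in \cite{CLRR}, where it was assumed for mABJM.

\section{Regularity}
\label{sec:reg}

We call a solution of \eqref{flow} and \eqref{bc} \emph{regular} if $B>0$ on an interval $(r_+,\infty)$ and all fields extend smoothly over $r=r_+$, where the circle shrinks. In this section, we classify the regular solutions. We write $t=r-r_+$.

\subsection{General Statements}

At the core, $B=0$ gives $G=|r_+|$. There is no conical singularity if
\begin{equation}
B'(r_+)=2G'(r_+)-2\,\mathrm{sgn}(r_+)=2 .
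\end{equation}
By \eqref{concave}, $W\geq1/L$, so $G'>0$. Therefore $r_+>0$ and $G'(r_+)=2$. The gauge field is smooth only if $X(r_+)=\mu$. Choosing $\sigma(r_+)=0$, we find that the monodromy fixes
\begin{equation}
r_+=F(\mu),\qquad Y(r_+)=Y_+\equiv\partial F(\mu),\qquad q=\partial F(\mu)-\xi F(\mu).
\label{core}
\end{equation}
Near the core, \eqref{flow} gives $u_a\simeq\frac12m_a\log t$. So $m_a$ is a non-negative integer for a ball coordinate, and it vanishes for a half-plane. In both cases $m_ap^a(r_+)=0$, so that $G'(r_+)=\xi\cdot\mu$. We call $\mu$ \emph{allowed} if it satisfies these necessary conditions:
\begin{equation}
\mu\in\cC^*,\qquad\xi\cdot\mu=2,\qquad m_a\in\mathbb Z_{\geq0},\qquad m_a=0\ \text{ for half-planes}.
\label{allowed}
\end{equation}
The $m_a$ are vortex numbers. Zeros of this kind were introduced at the poles of spindles in \cite{AGRR,AGPRR}.

We call an allowed $\mu$ \emph{admissible} if there is a continuous path $\sigma_0:[r_+,\infty)\to\R^k$, with non-decreasing components and $\sigma_0(r_+)=0$, such that
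\begin{equation}
Y_++\xi t+\sigma_0^a\zeta_a\in\cC,\qquad G\big(Y_++\xi t+\sigma_0^a\zeta_a\big)>r_++t\qquad\text{for all }t>0 .
\label{admissible}
\end{equation}
The path need not solve any differential equation.

\medskip
\noindent{\bf Theorem.} {\it Consider a model of section \ref{sec:sugra}, a supersymmetric vacuum, and boundary conditions \eqref{bc}. A regular solution with monodromy $\mu$ exists if and only if $\mu$ is admissible. When it exists, it is unique.}
\medskip

Necessity holds because a regular solution has $\sigma'=p>0$ and lies in $\cD$, so it is itself such a path. For uniqueness, take two regular solutions with the same $\mu$, and hence the same $r_+$ and $q$. At the core, $\delta\sigma=O(t)$ and $\delta u=O(|\log t|)$. At infinity, $\delta u\to0$, and $\delta\sigma$ is bounded by \eqref{falloff}. Thus $\delta u\cdot\delta\sigma$ vanishes at both ends, which contradicts \eqref{mono} unless the solutions agree. Existence is proved in appendix \ref{app:exist}.

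Condition \eqref{admissible} does not involve the hyperscalar metric, the vacuum or the $c_a$. So if a monodromy is realized for one boundary condition \eqref{bc}, it is realized for all of them.

In every model, an allowed $\mu$ with $F(\mu)\geq L^2/4$ is admissible. Indeed, along $\sigma_0=p_*t$, concavity and homogeneity give $s\geq\sqrt{r_+}+t/L$, while $\sqrt r<\sqrt{r_+}+t/(2\sqrt{r_+})$.

\subsection{Bound on the Stress Tensor}

Return to the setting of section \ref{sec:holo}. Equations \eqref{defh}, \eqref{gD} and \eqref{core} give
\begin{equation}
h=F(\mu)-\tfrac12\mu_*\cdot\partial F(\mu),\qquad\log g_D=F_{S^3}\big(1-F(\mu)\big).
\label{observables}
\end{equation}
These extend the formulas of \cite{AGJRR} to the present class; see also \cite{loc} for the action. Applying \eqref{tangent} to $Y_+$ and $P_*$ in both orders gives $\mu\cdot P_*\geq2\sqrt{F(\mu)}$ and $\mu_*\cdot Y_+\geq2\sqrt{F(\mu)}$. Since $\mu\cdot P_*=2-m\cdot p_*$, it follows that
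\begin{equation}
\sqrt{F(\mu)}\leq1-\tfrac12\,m\cdot p_*,\qquad -h\geq\sqrt{F(\mu)}\Big(1-\sqrt{F(\mu)}\Big)\geq0 .
\end{equation}
If $h=0$, then $F(\mu)=1$ and \eqref{tangent} is saturated. This forces $Y_+=P_*$ and $\mu=\mu_*$, and by uniqueness the solution is $\AdS_4$. Hence \emph{every regular defect other than the vacuum has $h<0$ and $0<\log g_D<F_{S^3}$.}

For the STU model this includes the conjecture of \cite{CGV}, which in that case can also be read off from the formulas of \cite{AGJRR}. The sign agrees with the averaged null energy condition \cite{JORR}.

\subsection{Fayet--Iliopoulos Models}

For $k=0$ and quadratic $F$, we have $\mu_*\cdot\partial F(\mu)=\mu\cdot\xi=2$. So $h=F(\mu)-1$, and $-1<h\leq0$. This is equivalent to the bounds on the charges found in \cite{CGV}.

For the prepotential \eqref{stu} and any $k$, a straight path $\sigma_0=pt$ has
\begin{equation}
G^2=r_+^2\prod_{I=0}^3\Big(1+\omega_I\frac{t}{r_+}\Big),\qquad\omega_I=2\mu^I(\xi+p^a\zeta_a)_I\quad\text{(no sum on $I$)} .
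\label{straight}
\end{equation}
This must exceed $r_+^2(1+t/r_+)^2$. A sufficient condition is
\begin{equation}
\omega_0\geq1,\qquad\omega_1,\omega_2,\omega_3>0,\qquad\omega_1+\omega_2+\omega_3\geq1 .
\label{test}
\end{equation}

Not every allowed monodromy is admissible. In the STU model with $k=0$, take $\omega=(4-3\ve,\ve,\ve,\ve)$. At $t=3r_+$ the product in \eqref{straight} tends to $13<16$ as $\ve\to0$. For small $\ve$ there is thus no regular solution, although \eqref{observables} is finite.

\subsection{mABJM Model}

With $\Delta_I=g\mu^I$, the allowed monodromies form two triangles:
\begin{equation}
\Delta_0=1+\frac m2,\qquad\Delta_1+\Delta_2+\Delta_3=1-\frac m2,\qquad\Delta_i>0,\qquad m=0,1 .
\label{triangles}
\end{equation}
The path $\sigma_0=0$ has $\omega_0=2+m$ and $\sum_i\omega_i=2-m$, so \eqref{test} holds. Hence \emph{each point of \eqref{triangles} gives exactly one regular mABJM defect, and exactly one regular ABJM defect for each mass $c>0$.} The mABJM defects have
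\begin{equation}
F(\mu)=\sqrt{27\Delta_0\Delta_1\Delta_2\Delta_3},\qquad
h=F(\mu)\Big(1-\frac1{4\Delta_0}-\frac1{12}\sum_{i=1}^3\frac1{\Delta_i}\Big).
\end{equation}

The numerical solutions of \cite{AGJRR} belong to the family $m=0$. The family $m=1$ appears to be new. In it the hyperscalar has a simple zero at the core. At the mABJM boundary its winding is cancelled by one unit of holonomy of the massive vector. The $\mathrm{SU}(3)$-invariant member has $\Delta_i=1/6$, $F(\mu)=\sqrt3/4$ and $h=-\sqrt3/6$.

We next show that \emph{as $c\to\infty$, the ABJM defect converges to the mABJM defect with the same $\mu$}, locally uniformly in $r>r_+$. For two distinct solutions with $\delta u\,\delta\sigma\to0$ at the core, \eqref{mono} shows that $\delta u$ and $\delta\sigma$ have a common fixed sign. By \eqref{ham} and \eqref{hess}, $|\delta u|$ then increases with $r$. Reading off the sign at infinity, we see that $(\sigma_c,u_c)$ increases with $c$ and lies below the mABJM solution. It therefore converges to a solution $(\sigma,u)$, squeezed between two regular ones.

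Suppose the limit is not the mABJM solution. Then the gap in $u$ grows with $r$, so $\limsup p<\frac12$. In this range the flow reads
\begin{equation}
ru'=-\frac{1-2\sigma/r}{1-\sigma^2/r^2}+O(1/r).
\end{equation}
So $p$ and $\sigma/r$ decay as powers of $r$, and then $(u+\log r)'$ is integrable. Thus $re^u$ is bounded at infinity. This is impossible, because $u\geq u_c$ for every $c$.

\subsection{$Q^{1,1,1}$ and $M^{1,1,1}$ Models}

With $\Delta_I=g\mu^I$ again, the allowed monodromies are
\begin{equation}
\Delta_0=\tfrac12,\qquad\Delta_1+\Delta_2+\Delta_3=\tfrac32,\qquad\Delta_i>0 .
\end{equation}
They describe holonomies of the two baryonic symmetries. The path $\sigma_0=t/2$ has $\omega_0=1$ and $\sum_i\omega_i=3$, so \eqref{test} holds. Every point of the triangle gives exactly one regular defect, with
\begin{equation}
F(\mu)=\sqrt{8\Delta_1\Delta_2\Delta_3},\qquad h=\frac{F(\mu)}{8}\Big(6-\sum_{i=1}^3\frac1{\Delta_i}\Big).
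\end{equation}
The segment $\Delta_2=\Delta_3$ gives the defects for $M^{1,1,1}$. We are not aware of an earlier construction of either family.

\section{Discussion}
\label{sec:disc}

We reduced the existence of a half-BPS line defect with charged hyperscalars to the inequality \eqref{admissible}, and showed that the monodromy and the boundary conditions determine the solution. In the three M-theory truncations with a hyperscalar, every allowed monodromy is realized. Since these truncations are consistent, the solutions lift to eleven dimensions.

The uniqueness statement concerns solutions of the form \eqref{solution}. We have not treated complex vector multiplet scalars, rotation, or the conical boundaries of \cite{AGJRR}. Two further problems seem within reach of the same method. One is the existence of the Leigh--Strassler defects of \cite{LS}. The other is the existence criterion for spindles proposed in \cite{AGPRR}, which is a boundary value problem for \eqref{ham} with two singular endpoints. It would also be interesting to describe the $m=1$ defects in the field theory.

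\appendix

\section{Supersymmetry}
\label{app:susy}

In the truncation \eqref{action}, the Killing spinor equations for a Dirac spinor $\epsilon$ are
\begin{equation}
\begin{aligned}
0&=\big(\nabla_\mu+\tfrac i2Q_\mu+\tfrac12W\gamma_\mu-\tfrac i8y_IF^I_{\nu\rho}\gamma^{\nu\rho}\gamma_\mu\big)\epsilon,\\
0&=\big(g_{ij}\gamma^\mu\partial_\mu\phi^j-\partial_iW-\tfrac i4\partial_iy_IF^I_{\mu\nu}\gamma^{\mu\nu}\big)\epsilon,\\
0&=\big(\gamma^\mu\partial_\mu u_a-i\gamma^\mu D_\mu\chi_a-\zeta_a\cdot x\big)\epsilon,
\end{aligned}
\label{susy}
\end{equation}
where $Q=\xi\cdot A+p^aD\chi_a$. For the mABJM model these are equations (2.6)--(2.8) of \cite{AGJRR}. The spinor ansatz below follows \cite{Suh}.

Let $\cos\alpha=r/s^2$, $b=\sqrt B=s\sin\alpha$ and $T=W\cos\alpha-1/s$. Use the frame $e^2=dr/b$, $e^3=b\,d\theta$. Contracting $Y'=P$ and \eqref{gauss} with $x$ and $\partial_ix$ gives
\begin{equation}
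s'=W,\qquad g_{ij}\phi^{j\prime}=-\frac{\partial_iW}{s},\qquad y_IF^I_{23}=2T,\qquad\partial_iy_IF^I_{23}=-2\cos\alpha\,\partial_iW .
\label{comp1}
\end{equation}
From the definitions we then find
\begin{equation}
\begin{aligned}
b\alpha'&=W\cos\alpha+T,&\qquad b'\sin\alpha&=W+T\cos\alpha,\\
D_\theta\chi_a&=-z_a\cos\alpha,&Q_\theta&=\xi\cdot\mu-2sW\cos\alpha .
\end{aligned}
\label{comp2}
\end{equation}
Together with $u_a'=-z_a/B$, these are the BPS equations of \cite{Suh,HS} up to sign conventions. Conversely, those equations give \eqref{flow} in the coordinate $r=s^2\cos\alpha$.

Take $\gamma_{0,1}=\Gamma_{0,1}\otimes\tau_3$, $\gamma_2=1\otimes\tau_1$ and $\gamma_3=1\otimes\tau_2$, with Pauli matrices $\tau_i$. Let $\psi$ obey $\nabla_m\psi=\frac12\Gamma_m\psi$ on $\AdS_2$, and set
\begin{equation}
\epsilon=\sqrt s\,e^{i(1-\xi\cdot\mu)\theta/2}\,\psi\otimes\eta,\qquad\eta=\big(\sin\tfrac\alpha2,\,-\cos\tfrac\alpha2\big)^T .
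\end{equation}
With $\tilde\eta=i\tau_2\eta=-2\partial_\alpha\eta$ we have
\begin{equation}
\tau_1\eta=-\sin\alpha\,\eta+\cos\alpha\,\tilde\eta,\qquad\tau_3\eta=-\cos\alpha\,\eta-\sin\alpha\,\tilde\eta .
\end{equation}
The gaugino equation, the hyperino equation and the $\AdS_2$ components of the gravitino equation all reduce to $(1+\sin\alpha\,\tau_1+\cos\alpha\,\tau_3)\eta=0$, which holds. The $r$ and $\theta$ components are
\begin{equation}
\begin{aligned}
0&=(2b\,\partial_r+W\tau_1+iT\tau_2)\sqrt s\,\eta,\\
0&=(1-\xi\cdot\mu+Q_\theta-bb'\tau_3-ibW\tau_2-bT\tau_1)\eta .
\end{aligned}
\end{equation}
Their components along $\eta$ and $\tilde\eta$ vanish by \eqref{comp1} and \eqref{comp2}. The two complex choices of $\psi$ give four real supercharges. For $\xi\cdot\mu=2$, the spinor at the core has $\tau_3=-1$ and phase $e^{-i\theta/2}$, as a smooth spinor must in a polar frame.

\section{Equations of Motion}
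\label{app:eom}

Replace $dr$ by $N\,dr$ in the metric, and treat $N$, $B$, $Y$, $u$ and $a^I=A^I_\theta$ as independent functions. The $\chi_a$ equations, the other Maxwell equations and the off-diagonal Einstein equations hold identically for this ansatz. The remaining equations follow from
\begin{align}
L_{\rm red}&=\frac1{2N}\Big[BG^{IJ}Y_I'Y_J'+G'B'-GB\,\Phi^{ab}u_a'u_b'-GM_{IJ}a^{I\prime}a^{J\prime}\Big]\nonumber\\
&\quad-N\Big[1+\frac{G}{2B}\Phi^{ab}D_aD_b-\tfrac14(G^2)^{IJ}P_IP_J+\tfrac12\Sigma\Big],
\end{align}
where $D_a=m_a+\zeta_a\cdot a$ and $\Sigma=\Phi^{ab}z_az_b$. On the flow, $N=1$, $D_a=-rz_a/G$ and $P'=-\zeta_a\Phi^{ab}z_b/B$. A dot will denote $\partial_r+P\cdot\partial_Y$ at fixed $P$. Thus $G'=\dot G$ and $G''=\ddot G-\Sigma/B$.

\begin{itemize}
\item The $a$ equation is $(rP-Y)'=(G/B)\zeta_a\Phi^{ab}D_b$, by \eqref{gauss}. Both sides equal $rP'$.

\item The $B$ equation is $\ddot G-G''-(G-r^2/G)\Sigma/B^2=0$, which holds.

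\item In the $u$ equation, the terms linear in $\Phi^{ab}$ cancel because $(Gz_b)'=\frac12(G^2)^{IJ}P_I\zeta_{bJ}$. What remains is $\Phi^{abc}z_bz_c\,(G-r^2/G-B)/2B=0$.

\item In the $N$ equation, the terms with $\Sigma$ cancel in the same way. What remains is
\[
B\ddot G+\dot G\dot B-G^{-1}M(rP-Y,rP-Y)+2-G\ddot G-\dot G^2=0 .
\]
This follows from $\dot B=\dot G(1+r^2/G^2)-2r/G$ and
\[
M(rP-Y,rP-Y)=r^2(\dot G^2/G-\ddot G)-2r\dot G+2G .
\]

\item For the $Y$ equation, homogeneity gives
\[
(\log G)^{KIJ}(rP-Y)_I(rP-Y)_J=(r^2X^K/G)^{\cdot\cdot} .
\]
With $S^K=-G^{KJ}\zeta_{aJ}\Phi^{ab}z_b-(1+r^2/G^2)X^K\Sigma/2B$, we get
\begin{align*}
\frac{d}{dr}\frac{\partial L_{\rm red}}{\partial Y'}&=\big(B\dot X+\tfrac12\dot BX\big)'=B\ddot X+\tfrac32\dot B\dot X+\tfrac12\ddot BX+S,\\
\frac{\partial L_{\rm red}}{\partial Y}&=\tfrac12B\ddot X+\tfrac12\dot B\dot X+\tfrac12\big(GX-r^2X/G\big)^{\cdot\cdot}+S .
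\end{align*}
These agree because $GX-r^2X/G=BX$.
\end{itemize}

\section{Behavior at the Conformal Boundary}
\label{app:asym}

Here we derive \eqref{falloff} from \eqref{bc}. At large $r$, let $\bar\sigma$ be a primitive of $\bar p=\nabla\Phi(\bar u)$. Bars denote quantities evaluated on $(\bar\sigma,\bar u)$. Since $2\beta_a>1$ for the uncondensed fields, $\bar p-p_*$ is integrable. Hence $\bar Y=P_*r+O(1)$ and $\nabla_aU(r,\bar\sigma)=-\beta_a/r+O(r^{-2})$. The failure of $(\bar\sigma,\bar u)$ to solve the flow is therefore
\begin{equation}
E\equiv\bar u'-\nabla U(r,\bar\sigma)=O(r^{-2}).
\label{error}
\end{equation}

Let $\delta\sigma=\sigma-\bar\sigma$ and $\delta u=u-\bar u$. By \eqref{bc}, $\delta u=o(1)$ and $\delta\sigma=o(r)$. The uncondensed components of $\delta\sigma$ are bounded, because $p^a=O(r^{-2\beta_a})$. Collect the condensed components of $(\delta\sigma,r\,\delta u)$ into a vector $Z=o(r)$. By \eqref{ham} and \eqref{error},
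\begin{equation}
rZ'=\left[\begin{pmatrix}0&\mathsf A\\ \mathsf M&1\end{pmatrix}+o(1)\right]Z+O(1).
\end{equation}
Here $\mathsf A$ and $\mathsf M$ are the condensed blocks of $\Phi^{ab}$ and $L^2M(\zeta_a,\zeta_b)$ in the vacuum. Both are positive definite. The constant matrix is thus diagonalizable, with real eigenvalues obeying $\lambda(\lambda-1)>0$. Choose $\ve>0$ so that each eigenvalue has $\lambda\geq1+2\ve$ or $\lambda\leq-2\ve$.

Let $n_+$ and $n_-$ be the norms of the two corresponding parts of $Z$ in an eigenbasis. For almost all large $r$,
\begin{equation}
\begin{aligned}
rn_+'&\geq(1+2\ve)n_+-\tfrac\ve2(n_++n_-)-C,\\
rn_-'&\leq-2\ve n_-+\tfrac\ve2(n_++n_-)+C .
\end{aligned}
\end{equation}
So $d=n_+-n_-$ obeys $rd'\geq(1+\ve)d-2C$. If $d$ ever exceeded $2C$, it would grow at least like $r^{1+\ve}$, contradicting $Z=o(r)$. Hence $n_+\leq n_-+2C$, and then $rn_-'\leq-\ve n_-+C'$. Thus $Z$ is bounded, which proves \eqref{falloff}.

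\section{Proof of Existence}
\label{app:exist}

Let $\mu$ be admissible. For $k=0$, the explicit solution $Y=Y_++\xi t$ is regular, so assume $k\geq1$. We solve \eqref{ham} on finite intervals, take a limit, and show that the limit is smooth at the core. Below, $C$ and $c$ are positive constants that may change from line to line.

For $(r,\sigma)\in\cD$ with $r>r_+$ and all $\sigma^a\geq0$, inequality \eqref{tangent} gives
\begin{equation}
2\sqrt{r_+r}<2\sqrt{r_+}\,s\leq\mu\cdot Y=2r-m\cdot\sigma .
\label{pinch}
\end{equation}
It also shows that $\mu$ is strictly positive on $\overline\cC\setminus\{0\}$. Therefore
\begin{equation}
|Y|\leq Cr,\qquad0\leq m\cdot\sigma\leq2t .
\label{size}
\end{equation}
Since $G>r_+$, and $G$ vanishes on $\partial\cC$, the vector $Y$ stays in a compact subset of $\cC$ when $r$ is bounded.

\subsection{A Comparison Path}

Near the core, $G-r=t-m\cdot\sigma+O(t^2+|\sigma|^2)$. So $B\geq G-r\geq t/2$ on a wedge $0<t\leq2t_0$, $|\sigma|\leq ct$. Multiply the path $\sigma_0$ by a non-decreasing cutoff that rises from $0$ at $t_0$ to $1$ at $2t_0$. The result stays in $\cD$, because the slices of $\cD$ are convex. We may thus assume $\sigma_0=0$ for $t\leq t_0$.

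Choose $r_1>r_++2t_0$ so that, for $r\geq r_1$, the profile in \eqref{bc} has $\bar u\in\Omega$, $\bar P\in\cC$ and $s(\bar P)>1/(2\sqrt r)$. Now choose a smooth path $\bar\sigma$ such that:
\begin{itemize}
\item all components of $\bar\sigma'$ are positive;
\item $\bar\sigma$ is $t$ times a small constant vector for $t\leq t_0$;
\item $\bar\sigma$ is uniformly close to $\sigma_0$ on $[r_+,r_1]$;
\item $\bar\sigma'=\nabla\Phi(\bar u)$ for $r\geq r_1$.
\end{itemize}
This path lies in $\cD$ for $r_+<r\leq r_1$, since $\cD$ is open and contains the wedge. It stays in $\cD$ afterwards, because $\bar Y'=\bar P\in\cC$ and \eqref{tangent} gives $\bar s'\geq s(\bar P)>(\sqrt r)'$.

Extend $\bar u$ to all $r>r_+$ by $\nabla\Phi(\bar u)=\bar\sigma'$, and define $E$ by \eqref{error}. Near the core, $E_a=\bar z_a/\bar B$, so that
\begin{equation}
|E_a|\leq C(1+m_a/t).
\label{errorcore}
\end{equation}

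\subsection{A Priori Estimates}

For $r_+<r_0\leq R$, consider a solution of \eqref{ham} on $[r_0,R]$ with
\begin{equation}
\sigma(r_0)=\bar\sigma(r_0),\qquad u(R)=\bar u(R).
\label{bvp}
\end{equation}
It has $\sigma^a>0$, so \eqref{size} applies. Let $\delta$ denote the difference from the comparison path, and set $\cQ=\delta\sigma\cdot\delta(\nabla U)$.

\paragraph{Integral estimate.} The vector $\bar Y/r$ stays in a compact subset of $\cC$, and $Y/r$ is bounded. A fixed fraction of the segment joining them therefore lies in a fixed compact subset of $\cC$. On that set the Hessian of $-\log G$ is uniformly positive, so \eqref{hess} gives
\begin{equation}
\cQ\geq c\,|\delta\sigma|^2/r^2 .
\end{equation}
Next, $(\delta u\cdot\delta\sigma)'\geq\cQ-E\cdot\delta\sigma$, and $\delta u\cdot\delta\sigma$ vanishes at both endpoints. Near the core, $E\cdot\delta\sigma$ is bounded, by \eqref{size} and \eqref{errorcore}. Elsewhere we use \eqref{error} and the Cauchy--Schwarz inequality. This gives $\int\cQ\leq C+C(\int\cQ)^{1/2}$, and hence
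\begin{equation}
\int_{r_0}^R\Big(\cQ+\frac{|\delta\sigma|^2}{r^2}\Big)dr\leq C,
\label{energy}
\end{equation}
with $C$ independent of $r_0$ and $R$.

\paragraph{Estimate at large $r$.} For large $r$, the ball of radius $\sqrt r$ around $\bar\sigma$ lies in the slice of $\cD$, and $|\nabla^2U|\leq C/r^2$ on it. Let $v$ have length $\sqrt r$ and point along $\delta(\nabla U)$. Convexity gives $\big(\nabla U(\sigma)-\nabla U(\bar\sigma+v)\big)\cdot(\delta\sigma-v)\geq0$, which implies
\begin{equation}
|\delta(\nabla U)|\leq r^{-1/2}\cQ+Cr^{-2}\big(|\delta\sigma|+\sqrt r\big).
\end{equation}
Integrate $\delta u'=\delta(\nabla U)-E$ inward from $R$ and use \eqref{energy}. For a fixed large $r_2$, and any $r_0\leq r_2\leq R$, we obtain
\begin{equation}
|u-\bar u|\leq Cr^{-1/2},\qquad r_2\leq r\leq R .
\label{tail}
\end{equation}
The distance from $\bar u$ to $\partial\Omega$ is bounded below. After increasing $r_2$, the point $u(r_2)$ thus lies in a fixed compact subset of $\Omega$.

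\paragraph{Local estimates.} Fix a compact interval in $(r_+,\infty)$, and let $I$ be its intersection with $[r_0,R]$. Constants may now depend on the fixed interval, but not on $r_0$ or $R$. We have $\nabla U=-2s\nabla s/B$ and $B\geq s(s-\sqrt r)$. Concavity of $s$ in $\sigma$ then gives
\begin{equation}
\nabla U(\sigma)\cdot\delta\sigma\geq\frac{2s(\bar s-s)}{B}\geq\frac{2\sqrt r\,(\bar s-\sqrt r)}{B}-2 .
\end{equation}
On $I$, the quantity $\bar s-\sqrt r$ has a positive lower bound and $\nabla U(\bar\sigma)\cdot\delta\sigma$ is bounded. So \eqref{energy} implies
\begin{equation}
\int_I\frac{dr}{B}\leq C .
\label{intB}
\end{equation}

By \eqref{concave}, $s'\geq\frac12\bar P(R)\cdot x(R)$. The right side is positive for $R\geq r_1$ by \eqref{tangent}, and it is bounded for $R\leq r_1$. Hence $B'\geq-C$ on $I$. The flow also gives $(\Phi-U)'=(\xi\cdot X-r/G)/B$. Altogether,
\begin{equation}
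(\log B)'\geq-\frac CB,\qquad|u'|\leq\frac CB,\qquad|(\Phi-U)'|\leq\frac CB .
\label{local}
\end{equation}
By \eqref{intB}, a positive lower bound on $B$ at one point of $I$ extends to all points of $I$ to its right. On that part of $I$, the function $U=-\frac12\log(GB)$ is bounded, so $u$ and $\Phi$ have bounded oscillation. The sets $\{|u|\leq C,\ \Phi\leq C\}$ are compact in $\Omega$. So if $u$ lies in a fixed compact subset of $\Omega$ at one point of that part, the trajectory there stays in a fixed compact subset of $\cD\times\Omega$.

\subsection{Construction of the Solution}

Fix $r_0$, and consider the set of $R\geq r_0$ for which \eqref{bvp} has a solution. It contains $r_0$.

The set is closed. Indeed, $B(r_0)$ and $u(R)$ are prescribed, so for bounded $R$ the local estimates confine all solutions to one compact subset of $\cD\times\Omega$.

The set is also open. A solution $(\hat\sigma,\hat u)$ of the linearized flow obeys
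\begin{equation}
(\hat u\cdot\hat\sigma)'=\hat u\cdot\nabla^2\Phi\,\hat u+\hat\sigma\cdot\nabla^2U\,\hat\sigma ,
\end{equation}
so it vanishes if $\hat\sigma(r_0)=0$ and $\hat u(R)=0$. The map $u(r_0)\mapsto u(R)$ thus has invertible derivative, and the implicit function theorem applies. Hence \eqref{bvp} is solvable for every $R$.

Now let $r_0\to r_+$ and $R\to\infty$. Take any compact interval in $(r_+,\infty)$ containing $r_2$. Applying \eqref{intB} to a slightly larger interval gives a point to its left where $B\geq c$. The value $u(r_2)$ is controlled by \eqref{tail}. The local estimates and the Arzel\`a--Ascoli theorem then give a subsequence converging to a solution on $(r_+,\infty)$. The limit has $\sigma^a\geq0$ and $B>0$, and it satisfies \eqref{bc} by \eqref{tail}.

\subsection{Smoothness at the Core}

\paragraph{Step 1: $Y\to Y_+$.} Since $\sigma$ is monotone and non-negative, $Y$ has a limit as $t\to0$. In that limit \eqref{pinch} becomes an equality. By the equality case of \eqref{tangent}, the limit is $Y_+$. So $\sigma\to0$ and $X\to\mu$.

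\paragraph{Step 2: $G'\to2$.} By \eqref{concave} and \eqref{pinch}, $G'$ has a limit $\gamma\leq2$. Thus $B=O(t)$, and $\ell(r)=\int_r^{r_++1}dr/B$ diverges as $t\to0$. The flow gives
\begin{equation}
|u|\leq C(1+\ell),\qquad\Phi'=p\cdot u'=\frac{\xi\cdot X-G'}{B}.
\label{Phiprime}
\end{equation}
If $\gamma<2$, then $\Phi\leq C-c\ell$. But \eqref{targets} shows that
\begin{equation}
\Phi_j\geq-C\log(1+|u|)
\label{Philower}
\end{equation}
for every factor, which is a contradiction. So $\gamma=2$ and $B=2t+o(t)$.

\paragraph{Step 3: the hyperscalars converge.} Equation \eqref{Phiprime} now gives $|u|=O(|\log t|)$ and $\Phi=o(|\log t|)$. By \eqref{Philower}, each $\Phi_j$ is $o(|\log t|)$. Moreover, $p^a=\kappa_je^{2u_a}e^{2\Phi_j/\kappa_j}$ for a ball, and $p^a=\frac12\kappa_je^{2\Phi_j/\kappa_j}$ for a half-plane. So for every $\ve>0$,
\begin{equation}
p=O(t^{-\ve}),\qquad X=\mu+O(t^{1-\ve}).
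\end{equation}
If $m_a=0$, then $u_a'=O(t^{-\ve})$, and $u_a$ converges. If $m_a\geq1$, then $u_a=(\frac12m_a+o(1))\log t$, and $p^a=O(t^{1-\ve})$. In both cases $p^au_a'$ is integrable, so $\Phi$ is bounded. Half-planes have $m_a=0$, so each $\Phi_j$ is bounded below, and hence also above. Thus $w$ tends to an interior point of the target.

Finally,
\begin{equation}
G'-2=P\cdot(X-\mu)-m\cdot p
\label{Gprime}
\end{equation}
is $O(t^{1-\ve})$. So $v_a=u_a-\frac12m_a\log t$ has $v_a'=O(t^{-\ve})$, and it is continuous at $t=0$.

\paragraph{Step 4: all derivatives exist.} Up to $t=0$, $p^a$ equals $t^{m_a}$ times a smooth function of $(t,v)$. Suppose $v$ is $C^l$ in $t\geq0$. Then $p$ is $C^l$, $Y$ is $C^{l+1}$, and $(X-\mu)/t$ is $C^l$. By \eqref{Gprime}, $(G'-2)/t$ is $C^l$. It follows that
\begin{equation}
B=2t(1+tf),\qquad z_a=-m_a+tf_a,\qquad f,f_a\in C^l .
\end{equation}
Then $v_a'=-(f_a+m_af)/(2+2tf)$ is $C^l$. By induction, $v$, $Y$ and $f$ are smooth functions of $t\geq0$.

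Use $\sqrt t\,e^{i\theta}$ as a complex coordinate on the plane. The metric is smooth because $B=2t(1+tf)$. The gauge fields are smooth because $A^I_\theta$ is smooth in $t$ and vanishes at $t=0$. The hyperscalars are $w_a=e^{v_a}(\sqrt t\,e^{i\theta})^{m_a}$ for a ball and $w_a=v_a$ for a half-plane, and both are smooth. The solution is therefore regular, which completes the proof of the theorem.

\begin{thebibliography}{99}

\bibitem{CGV} K.~Chen, M.~Gutperle and M.~Vicino, ``Holographic line defects in $D=4$, $N=2$ gauged supergravity,'' arXiv:2005.03046.

\bibitem{Sabra} W.~A.~Sabra, ``Anti-de Sitter BPS black holes in $N=2$ gauged supergravity,'' arXiv:hep-th/9903143.

\bibitem{AGJRR} I.~Arav, J.~P.~Gauntlett, Y.~Jiao, M.~M.~Roberts and C.~Rosen, ``Superconformal monodromy defects in ABJM and mABJM theory,'' JHEP {\bf 11} (2024) 008, arXiv:2408.11088.

\bibitem{CLRR} A.~Conti, Y.~Lozano, F.~Rogdakis and C.~Rosen, ``Defect entanglement entropy for superconformal monodromy defects,'' JHEP {\bf 05} (2026) 036, arXiv:2511.22695.

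\bibitem{loc} P.~Benetti Genolini, J.~P.~Gauntlett, Y.~Jiao, A.~L\"uscher and J.~Sparks, ``Equivariant localization for $D=4$ gauged supergravity,'' arXiv:2412.07828.

\bibitem{LS} I.~Arav, J.~P.~Gauntlett, Y.~Jiao, M.~M.~Roberts and C.~Rosen, ``Superconformal monodromy defects in $\mathcal N=4$ SYM and LS theory,'' JHEP {\bf 08} (2024) 177, arXiv:2405.06014.

\bibitem{Roberts} M.~M.~Roberts, ``Circulating currents around orbifolded defects,'' arXiv:2611.31391.

\bibitem{Suh} M.~Suh, ``Spindle black holes and mass-deformed ABJM,'' arXiv:2211.11782.

\bibitem{HS} K.~Hristov and M.~Suh, ``Spindle black holes in $\AdS_4\times\mathrm{SE}_7$,'' arXiv:2307.10378.

\bibitem{AGPRR} I.~Arav, J.~P.~Gauntlett, J.~Park, M.~M.~Roberts and C.~Rosen, ``Spindle solutions with hyperscalars in $D=4$ gauged supergravity,'' arXiv:2605.04140.

\bibitem{Taubes} C.~H.~Taubes, ``Arbitrary $N$-vortex solutions to the first order Ginzburg--Landau equations,'' Commun.\ Math.\ Phys.\ {\bf 72} (1980) 277.

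\bibitem{Rock} R.~T.~Rockafellar, ``Saddle points of Hamiltonian systems in convex problems of Lagrange,'' J.\ Optim.\ Theory Appl.\ {\bf 12} (1973) 367.

\bibitem{Brezis} H.~Brezis, {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland (1973).

\bibitem{LVP} E.~Lauria and A.~Van Proeyen, ``$\mathcal N=2$ supergravity in $D=4,5,6$ dimensions,'' arXiv:2004.11433.

\bibitem{FGPW} D.~Z.~Freedman, S.~S.~Gubser, K.~Pilch and N.~P.~Warner, ``Renormalization group flows from holography: supersymmetry and a $c$-theorem,'' arXiv:hep-th/9904017.

\bibitem{BMP} N.~Bobev, V.~S.~Min and K.~Pilch, ``Mass-deformed ABJM and black holes in $\AdS_4$,'' arXiv:1801.03135.

\bibitem{CKV} D.~Cassani, P.~Koerber and O.~Varela, ``All homogeneous $N=2$ M-theory truncations with supersymmetric $\AdS_4$ vacua,'' arXiv:1207.1262.

\bibitem{HPZ} N.~Halmagyi, M.~Petrini and A.~Zaffaroni, ``BPS black holes in $\AdS_4$ from M-theory,'' arXiv:1305.0730.

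\bibitem{CB} A.~Cabo-Bizet, U.~Kol, L.~A.~Pando Zayas, I.~Papadimitriou and V.~Rathee, ``Entropy functional and the holographic attractor mechanism,'' arXiv:1712.01849.

\bibitem{AGRR} I.~Arav, J.~P.~Gauntlett, M.~M.~Roberts and C.~Rosen, ``Spindle solutions, hyperscalars and smooth uplifts,'' arXiv:2511.01964.

\bibitem{JORR} K.~Jensen, A.~O'Bannon, B.~Robinson and R.~Rodgers, ``From the Weyl anomaly to entropy of two-dimensional boundaries and defects,'' arXiv:1812.08745.

\end{thebibliography}

\end{document}
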